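\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ber}{(\HH,X,G,k,\mu,d)}

\title{Small Translations and Invertibility of Positive Toeplitz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Green and Mitkovski that the Toeplitz operator $T_{1-\sigma}$ of a localized continuous Parseval frame is invertible when $\sigma$ is thin. The proof translates once rather than infinitely often, and it needs no result on linear independence of translates. The uncertainty principles for the short-time Fourier and wavelet transforms follow.
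\end{abstract}

\section{Introduction}

Many forms of the uncertainty principle assert that a fixed share of the energy of every function lies outside a given small set. The model is the theorem of Benedicks~\cite{benedicks} and Amrein--Berthier~\cite{amrein}, in which small means of finite measure and the energy is measured in both time and frequency. Jaming~\cite{jaming}, Janssen~\cite{janssen} and Wilczok~\cite{wilczok} obtained its counterpart for the short-time Fourier transform, and Wilczok treated the wavelet transform as well. For related results on locally compact groups, see Hogan~\cite{hogan} and Arnal--Ludwig~\cite{arnal}.

Finite measure is more than one needs. Fern\'andez and Galbis~\cite{fernandez} showed that, for the short-time Fourier transform, it is enough that the set be thin at infinity. Green and Mitkovski~\cite{gm} then proved a general theorem of this kind which also covers wavelets. Our purpose is to give a simpler proof of their theorem.

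We recall their setting. Let $(X,d)$ be a metric space whose closed balls are compact, and let $\mu$ be a Borel measure on $X$. A locally compact group $G$ acts continuously and transitively on $X$, preserving $d$ and $\mu$. Let $x\mapsto k_x$ be a continuous map of $X$ into a Hilbert space $\HH\neq\{0\}$ such that
\[ f=\int_X \ip{f}{k_x}k_x\,d\mu(x) \qquad\text{and}\qquad |\ip{k_{gx}}{k_{gy}}|=|\ip{k_x}{k_y}| \]
for all $f\in\HH$, $g\in G$ and $x,y\in X$, the integral being weak. In the terminology of \cite{gm}, $\Ber$ is a \textit{Berezin quantization}. A measurable symbol $\sigma:X\to[0,1]$ defines the Toeplitz operator
\[ T_\sigma f=\int_X\sigma(x)\ip{f}{k_x}k_x\,d\mu(x), \]
and the question is whether there is $c>0$ such that
\begin{equation}\label{eq:main}
\ip{T_{1-\sigma}f}{f}=\int_X(1-\sigma(x))\,|\ip{f}{k_x}|^2\,d\mu(x)\ge c\|f\|^2,\qquad f\in\HH.
\end{equation}
When $\sigma=1_E$, this is the uncertainty principle for the set $E$. The main result of \cite{gm}, which is Theorem~\ref{thm:gm} below, gives \eqref{eq:main} for all thin $\sigma$, provided that the frame is localized and has enough symmetries.

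Once $T_\sigma$ is known to be compact, \eqref{eq:main} says that the finite-dimensional space $N=\ker T_{1-\sigma}$ is zero. The proof in \cite{gm}, the only one we know in this generality, follows the scheme of \cite{amrein,havin}. It constructs an infinite sequence of translates of $\sigma$ whose supremum is still thin. It then shows that the corresponding translates of a nonzero $f\in N$ are linearly independent, by means of an integration formula on an orbit space and a theorem of Edgar and Rosenblatt~\cite{edgar}.

We use none of these steps. Instead we show that \emph{every sufficiently small translation maps $N$ onto itself}. This comes from one pointwise inequality and the spectral gap of $T_\sigma$ below $1$. Small translations generate large ones, and large translations cannot preserve a nonzero finite-dimensional subspace of $L^2$. Beyond basic measure theory, the only tools are Schur's test and elementary facts about compact operators. Two hypotheses of \cite{gm}, commutativity and one of the two Schur conditions, are not needed.

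Showing that a finite-dimensional space of exceptional vectors is invariant is a familiar device in control theory; see Bardos, Lebeau and Rauch~\cite{blr}. The closest use of it that we know for uncertainty principles is due to D'Ancona and Fiorletta~\cite{dancona}. They consider Schr\"odinger solutions supported in a ball at two times, and show that this space does not grow when the radius is increased slightly. Their argument uses a nested family of balls. Ours applies to arbitrary measurable symbols, and is an instance of the upper semicontinuity of the nullity of a semi-Fredholm operator \cite[Ch.~IV, \S5]{kato}.

Section~\ref{sec:compact} proves compactness, and Section~\ref{sec:inv} proves the invariance of $N$. The main theorem is deduced in Section~\ref{sec:main}, where we also spell out a convention on the group action that is tacit in \cite{gm}. Section~\ref{sec:app} returns to the two classical transforms.

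\section{Compactness for thin symbols}\label{sec:compact}

We identify $f\in\HH$ with the function $f(x)=\ip{f}{k_x}$. By the frame identity, this makes $\HH$ a closed subspace of $L^2(X)=L^2(X,\mu)$. The orthogonal projection onto it is
\[ Pu(x)=\int_X K(x,y)u(y)\,d\mu(y),\qquad K(x,y)=\ip{k_y}{k_x}. \]
Writing $\sigma$ also for multiplication by $\sigma$, we have $T_\sigma=P\sigma P|_{\HH}$. In particular, $T_\sigma$ is compact whenever $\sigma P$ is.

Fix a point $o\in X$. By transitivity, $\kappa=\|k_x\|>0$ and $v(R)=\mu(B(x,R))$ do not depend on $x$. The kernel $|K|$ is symmetric, and
\begin{equation}\label{eq:l2}
\int_X|K(x,y)|^2\,d\mu(x)=\kappa^2,\qquad y\in X.
\end{equation}
Since $K$ is continuous and $K(y,y)>0$, it follows that $\mu$ is locally finite. Hence $v(R)<\infty$.

\begin{definition}[\cite{gm}]
A measurable $\sigma:X\to[0,1]$ is thin if
\[ \tilde\sigma(y):=\int_X\sigma(x)|K(x,y)|^2\,d\mu(x)\to0\qquad\text{as } d(y,o)\to\infty. \]
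\end{definition}

The next result is proved in \cite{gm} under one more hypothesis. As in \cite{batayneh,gm}, we cut the kernel at distance $R$ from the diagonal and apply Schur's test to the far part. The shortcut is to bound the near part by $\tilde\sigma$ itself, so that no other description of thinness is required.

\begin{theorem}\label{thm:compact}
Suppose that, for some measurable $w:X\to(0,\infty)$,
\begin{equation}\label{eq:S}\tag{S}
\ep_R:=\sup_{y\in X}\frac1{w(y)}\int_{B(y,R)^c}|K(x,y)|\,w(x)\,d\mu(x)\to0\qquad\text{as }R\to\infty.
\end{equation}
If $\sigma:X\to[0,1]$ is thin, then $\sigma P$ is compact.
\end{theorem}

\begin{proof}
Write $P=P_R+Q_R$, where the kernels of $P_R$ and $Q_R$ are the parts of $K$ on $\{d(x,y)<R\}$ and $\{d(x,y)\ge R\}$. Since $|K|$ is symmetric, Schur's test with the weight $w$ gives $\|Q_R\|\le\ep_R$. By Cauchy--Schwarz,
\[ |P_Ru(x)|^2\le v(R)\int_X|K(x,y)|^2|u(y)|^2\,d\mu(y). \]
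Multiplying by $\sigma(x)^2\le\sigma(x)$ and integrating in $x$ gives
\[ \|\sigma P_Ru\|^2\le v(R)\int_X\tilde\sigma\,|u|^2\,d\mu. \]
Hence, if $\chi_r$ is the indicator of $B(o,r)$,
\[ \|\sigma P(1-\chi_r)\|\le\ep_R+\Big(v(R)\sup_{y\notin B(o,r)}\tilde\sigma(y)\Big)^{1/2}. \]
Letting $r\to\infty$ and then $R\to\infty$, we see that $\sigma P\chi_r\to\sigma P$ in norm. Each $\sigma P\chi_r$ is Hilbert--Schmidt by \eqref{eq:l2}.
\end{proof}

\section{Invariance under Small Translations}\label{sec:inv}

For $h\in G$ put $\tau_hu(x)=u(h^{-1}x)$ and $\sigma_h(x)=\sigma(h^{-1}x)$. Then $\tau$ is a unitary representation of $G$ on $L^2(X)$. It is strongly continuous, as one checks on the dense subspace $C_c(X)$. Consequently, for every compact operator $C$ on $L^2(X)$,
\begin{equation}\label{eq:cont}
\|\tau_hC\tau_h^{-1}-C\|\to0\qquad\text{as }h\to1.
\end{equation}
Indeed, if $C=\ip{\cdot}{a}b$ has rank one, then $\tau_hC\tau_h^{-1}=\ip{\cdot}{\tau_ha}\tau_hb$, and the general case follows by approximation.

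As in \cite{gm}, we work with the subgroup
\[ G_\tau=\{h\in G: K(hx,hy)=K(x,y)\text{ for all }x,y\in X\}. \]
For $h\in G_\tau$, a change of variables shows that $\tau_h$ commutes with $P$. Therefore $\tau_h\HH=\HH$ and
\begin{equation}\label{eq:conj}
\tau_h(\sigma P)\tau_h^{-1}=\sigma_hP.
\end{equation}

Now suppose that $\sigma:X\to[0,1]$ is measurable and $\sigma P$ is compact. Then $T_\sigma$ is compact and $0\le T_\sigma\le I$. By the spectral theorem, $N=\ker T_{1-\sigma}$ is finite-dimensional, and there is $c>0$ such that
\begin{equation}\label{eq:gap}
\int_X(1-\sigma)|u|^2\,d\mu\ge c\|u\|^2,\qquad u\in\HH\ominus N.
\end{equation}
Since $\ip{T_{1-\sigma}f}{f}=\int(1-\sigma)|f|^2\,d\mu$, the space $N$ consists of those $f\in\HH$ which vanish a.e.\ outside $E=\{\sigma=1\}$.

\begin{proposition}\label{prop:inv}
If $\sigma P$ is compact, there is a neighborhood $W$ of $1$ in $G$ such that $\tau_hN=N$ for all $h\in W\cap G_\tau$.
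\end{proposition}

\begin{proof}
By \eqref{eq:cont} and \eqref{eq:conj}, we can choose $W$ so that $\|(\sigma_h-\sigma)P\|\le c/2$ for all $h\in W\cap G_\tau$. Fix such an $h$ and let $f\in N$. Write
\[ \tau_hf=f_0+u,\qquad f_0\in N,\quad u\in\HH\ominus N. \]
Then $u=\tau_hf-f_0$ vanishes a.e.\ outside $E\cup hE$. On that set,
\[ 1-\sigma\le|\sigma_h-\sigma|, \]
because $\sigma=1$ on $E$ and $\sigma_h=1$ on $hE$. Using \eqref{eq:gap}, Cauchy--Schwarz and $u=Pu$, we obtain
\[ c\|u\|^2\le\int_X(1-\sigma)|u|^2\,d\mu\le\int_X|\sigma_h-\sigma|\,|u|^2\,d\mu\le\|(\sigma_h-\sigma)Pu\|\,\|u\|\le\frac c2\|u\|^2. \]
So $u=0$, and $\tau_hN\subset N$. Equality holds because $\dim N<\infty$.
\end{proof}

\section{Invertibility}\label{sec:main}

To finish, we only need the small translations to generate large ones:
\begin{equation}\label{eq:U}\tag{U}
\parbox{0.8\textwidth}{for every neighborhood $W$ of $1$ in $G$, the orbit of $o$ under the group generated by $W\cap G_\tau$ is unbounded.}
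\end{equation}

\begin{theorem}\label{thm:abstract}
Let $\Ber$ be a Berezin quantization satisfying \eqref{eq:U}. If $\sigma:X\to[0,1]$ is measurable and $\sigma P$ is compact, then \eqref{eq:main} holds for some $c>0$.
\end{theorem}

\begin{proof}
By \eqref{eq:gap}, it suffices to show that $N=\{0\}$. Suppose not, and let $f_1,\dots,f_n$ be an orthonormal basis of $N$. Choose a ball $B=B(o,R)$ with $\sum_j\int_{B^c}|f_j|^2\,d\mu<1/2$. Every unit vector $f\in N$ satisfies $|f|^2\le\sum_j|f_j|^2$, so it has more than half of its energy in $B$.

The elements $g\in G$ with $\tau_gN=N$ form a group. By Proposition~\ref{prop:inv} and \eqref{eq:U}, one of them satisfies $d(go,o)>2R$. Both $f_1$ and $\tau_g^{-1}f_1$ are unit vectors in $N$. Thus $f_1$ has more than half of its energy in each of the disjoint balls $B$ and $gB$, which is impossible.
\end{proof}

\subsection{Main Results}

Recall that a subgroup $\Gamma$ of $G$ \emph{acts properly} if $\{\gamma\in\Gamma:d(\gamma o,o)\le R\}$ is compact for every $R$. When $X=G$, every closed subgroup does.

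\begin{theorem}[Green--Mitkovski {\cite[Theorems 2 and 3]{gm}}]\label{thm:gm}
Let $\Ber$ be a Berezin quantization. Let $\Gamma$ be a subgroup of $G_\tau$, acting properly, which accumulates at $1$ and whose only compact subgroup is $\{1\}$. Let $\sigma:X\to[0,1]$ be measurable, and assume one of the following.
\begin{itemize}
\item[(a)] Condition \eqref{eq:S} holds and $\sigma$ is thin.
\item[(b)] $\sigma\in L^1(X)$.
\end{itemize}
Then there is $c>0$ such that $\ip{T_{1-\sigma}f}{f}\ge c\|f\|^2$ for all $f\in\HH$.
\end{theorem}

\begin{proof}
Every neighborhood of $1$ contains some $h\in\Gamma\setminus\{1\}$. If $\{h^no:n\in\Z\}$ were bounded, then by properness the closure of $\{h^n:n\in\Z\}$ would be a nontrivial compact subgroup of $\Gamma$. So \eqref{eq:U} holds. The operator $\sigma P$ is compact by Theorem~\ref{thm:compact} in case (a), and it is Hilbert--Schmidt by \eqref{eq:l2} in case (b). Now apply Theorem~\ref{thm:abstract}.
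\end{proof}

Condition \eqref{eq:S} is hypothesis (ii) of \cite[Theorem 2]{gm}. We have not used hypothesis (i) of that theorem, which is the Schur bound for the whole kernel, nor the assumption that $\Gamma$ is Abelian.

\begin{remark}
Properness is not written in the statements of \cite{gm}, but it is assumed in the proofs. The proof of Lemma~1 there takes $\Gamma$ locally compact and integrates functions in $C_c(X)$ along its orbits against Haar measure. These integrals are all finite only if the action is proper. Indeed, let $L$ be a compact neighborhood of $1$ in $\Gamma$. If $\{\gamma:d(\gamma o,o)\le R\}$ is not compact, it contains a sequence $\gamma_n$ with the sets $\gamma_nL$ disjoint. Their union has infinite Haar measure and moves $o$ only a bounded distance.

Without this convention the statement is false. Let $G=\Z\times\R$ act on $X=\Z\times\T$ by $(m,t)(n,z)=(m+n,e^{it}z)$. Give $X$ the product metric and the product of counting measure and normalized arc length. Take $\HH=\ell^2(\Z)$ and $k_{(n,z)}=e_n$. Both Schur conditions hold with $w=1$. The group $\Gamma=\{0\}\times\R\subset G_\tau$ is Abelian, accumulates at $1$, and has no nontrivial compact subgroup. Yet $\sigma=1_{\{0\}\times\T}$ is thin and $T_{1-\sigma}e_0=0$.
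\end{remark}

\section{Applications}\label{sec:app}

We close by recovering the two uncertainty principles of \cite{gm}.

\subsection{Short-Time Fourier Transform}

Let $A$ be a second countable locally compact Abelian group. Let $X=G=\hat A\times A$, with the Plancherel normalization of Haar measure and a proper invariant metric. For $\phi\in L^2(A)$, put $\phi_{p,q}(t)=p(t-q)\phi(t-q)$ and $V_\phi f(p,q)=\ip{f}{\phi_{p,q}}$. Plancherel's theorem gives $\|V_\phi f\|=\|\phi\|\,\|f\|$. Each unit vector $\phi$ therefore defines a Berezin quantization, and translation in $q$ belongs to $G_\tau$.

\begin{cor}[\cite{fernandez,gm}]
Suppose that $A$ has a closed nondiscrete subgroup without nontrivial compact subgroups, as $\R^n$ does. If $\|\phi\|=1$ and $\sigma:X\to[0,1]$ is thin, then there is $c>0$ such that
\[ \int_X(1-\sigma)|V_\phi f|^2\,d\mu\ge c\|f\|^2,\qquad f\in L^2(A). \]
\end{cor}

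\begin{proof}
Condition \eqref{eq:U} holds as in the proof of Theorem~\ref{thm:gm}. For compactness we approximate the window, as in \cite{gm}. We have $\tilde\sigma=\sigma*|V_\phi\phi|^2$, and $|V_\phi\phi|^2$ is continuous and positive at the origin. Every $\chi\in C_c(X)$ is thus dominated by a finite linear combination of translates of $|V_\phi\phi|^2$. It follows that $\sigma*\chi$ vanishes at infinity, and by density the same holds for all $\chi\in L^1(X)$. So $\sigma$ is thin for every unit window $\psi$.

If $V_\psi\psi\in L^1(X)$, then \eqref{eq:S} holds with $w=1$, and $\sigma V_\psi$ is compact by Theorem~\ref{thm:compact}. Such windows are dense in the unit sphere of $L^2(A)$, see \cite{jakobsen}, and $\|V_\psi-V_\phi\|=\|\psi-\phi\|$. Hence $\sigma P=\sigma V_\phi V_\phi^*$ is compact, and Theorem~\ref{thm:abstract} applies.
\end{proof}

\subsection{Wavelet Transform}

Let $X=G=(0,\infty)\times\R^n$, with the product $(a,b)(a',b')=(aa',b/a'+b')$, the left Haar measure $d\mu=a^{-1}\,da\,db$, and a left-invariant Riemannian metric. Let $\psi\in L^2(\R^n)$ satisfy $\int_0^\infty|\hat\psi(a\xi)|^2\,a^{-1}da=1$ for a.e.\ $\xi$. The vectors $\psi_{a,b}(t)=a^{-n/2}\psi(t/a-b)$ then define a Berezin quantization with $G_\tau=G$. Write $W_\psi f(a,b)=\ip{f}{\psi_{a,b}}$.

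\begin{cor}[\cite{gm}]
Suppose that $a^sW_\psi\psi(a,b)$ is $\mu$-integrable for some $s\in\R$. If $E\subset X$ has a thin indicator function, then there is $c>0$ such that
\[ \int_{X\setminus E}|W_\psi f(a,b)|^2\,\frac{da\,db}{a}\ge c\|f\|^2,\qquad f\in L^2(\R^n). \]
\end{cor}

\begin{proof}
The weight $w(a,b)=a^s$ is multiplicative and $|K(x,y)|=|W_\psi\psi(y^{-1}x)|$. Therefore $\ep_R=\int_{B(1,R)^c}|W_\psi\psi|\,w\,d\mu\to0$. Apply Theorem~\ref{thm:gm} with $\Gamma=\{1\}\times\R^n$.
\end{proof}

\end{document}
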